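\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newcommand{\thr}{\mathrm{TH}}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[The Stecke--Solberg grouping conjecture]{A Proof of Stecke and Solberg's 1985 Conjecture\\ on Unbalanced Server Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the grouping conjecture of Stecke and Solberg (1985): when the workload of a closed network of multiserver queues is allocated optimally, the throughput is a Schur-convex function of the numbers of servers. In particular, the most unbalanced partition of the servers is the best one. We show that a server can always be moved with profit from a smaller station to a larger one. The work that moves with it must depend on the number of customers, and we find it by parking work at an auxiliary infinite-server station. Total positivity of order three then lets us compare the loss at one station with the gain at the other.
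\end{abstract}
\maketitle

\section{Introduction}
Consider a closed network with $M$ stations and $N\ge1$ customers. Station $i$ has $c_i$ identical exponential servers and \emph{workload} $x_i\ge0$, the product of its visit ratio and mean service time. By the product form of \citet{GN}, the throughput is
\begin{equation}\label{eq:def}
 \thr_N(\mathbf c,\mathbf x)=\frac{G_{N-1}}{G_N},\qquad
 \sum_{k\ge0}G_kt^k=\prod_{i=1}^Mf_{c_i}(x_it),\qquad
 f_c(t)=\sum_{k\ge0}\frac{t^k}{\prod_{j=1}^k\min(j,c)}.
\end{equation}
Let $\thr_N^*(\mathbf c)$ be its maximum over workloads with $\sum_ix_i=1$. \citet{SS} asked how the machines of a manufacturing system should be divided into $M$ groups. From numerical optimization they conjectured that $\thr_N^*$ grows as the groups become more unequal. We prove this for all networks and populations.

\begin{theorem}[Stecke--Solberg grouping conjecture]\label{thm:main}
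Let $\mathbf c,\mathbf c'$ be vectors of $M$ positive integers such that $\mathbf c'$ majorizes $\mathbf c$. Then
\[
 \thr_N^*(\mathbf c')\ge\thr_N^*(\mathbf c)\qquad(N\ge1).
\]
The inequality is strict if $N>\max_ic_i$ and $\mathbf c'$ is not a permutation of $\mathbf c$. In particular, $(C-M+1,1,\dots,1)$ is an optimal partition of $C$ servers into $M$ groups.
\end{theorem}

For $N\le\max_ic_i$ both sides equal $N$. We deduce Theorem~\ref{thm:main} from a stronger local statement, in which only two workloads change.

\begin{theorem}[Server transfer]\label{thm:transfer}
Let $N>a>b\ge1$ be integers. Suppose two stations have $a$ and $b+1$ servers and positive total workload. The other stations may have any workloads, and finitely or infinitely many servers. If the two stations are given $a+1$ and $b$ servers instead, then some division of their total workload yields strictly higher throughput.
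\end{theorem}

For equal group sizes, \citet{YK} proved that throughput is Schur-concave in the workloads. \citet{DS} studied the joint allocation of servers and workloads by decomposition. For open networks, \citet{Cal} proved that merging groups helps, and \citet{SR} and \citet{GG} reported the advantage of unequal groups (see Section~\ref{sec:open}). A 1996 article, of which we have seen only the abstract \citep{Kor}, announces Schur convexity of throughput in the server vector, together with a likelihood ratio ordering for open networks. Such an ordering amounts to a throughput inequality for all $N$ at fixed workloads. The example below shows that no inequality of that kind can give Theorem~\ref{thm:main}.

\subsection{High-level proof strategy}
One would like to move a server together with a fixed amount of work. Take $\mathbf c=(2,2)$ with the optimal division $\mathbf x=(2,2)$ of four units of work. For $N\ge2$ the throughput is $1-1/N$. With $\mathbf c'=(3,1)$ and $\mathbf x'=(3,1)$ it is $1-1/(N-\frac19)$, which is \emph{smaller}. Any other division creates a bottleneck and loses for large $N$. So the amount $\delta$ of work that moves must depend on the population.

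We therefore define $\delta$ implicitly. First we remove the server from the smaller station, and move just enough of its work to an auxiliary infinite-server station to restore the throughput. Then we give the server and the parked work to the larger station. The effect of each step is an explicit kernel applied to the increments of a sequence of normalizing constants. This leaves two tasks:
\begin{enumerate}
\item[(i)] compare the two sequences of increments, which we do by total positivity (Section~\ref{sec:compare});
\item[(ii)] compare the two kernels, which we do termwise when possible, and otherwise by adding the server continuously (Section~\ref{sec:proof}).
\end{enumerate}
When the increments cannot be compared at the break-even value of $\delta$, a smaller value works.

The auxiliary station multiplies \eqref{eq:def} by $e^{\delta t}$. \citet[\S3.2]{Sra} uses this factor to couple consecutive coefficients in single-server networks. Comparing throughputs through the likelihood ratio order goes back to \citet{SY}.

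\section{Comparison of increments}\label{sec:compare}
All series $H=\sum_mH_mt^m$ below have finitely many negative powers, and signs of coefficients are read in order of increasing $m$. \emph{Log-concave} includes nonnegative with no internal zeros. For nonnegative series, write $H\succeq K$ if $H_iK_j\le H_jK_i$ whenever $i<j$. A series is $\mathrm{PF}_3$ if all minors of $(H_{i-j})$ of order at most three are nonnegative. We use the following standard facts \citep[Chapters~3, 5 and~8]{Karlin}.
\begin{enumerate}
\item[(F1)] Log-concavity and $\mathrm{PF}_3$ are preserved by products. Multiplication by a log-concave series preserves $\succeq$.
\item[(F2)] If the signs of a series contain no subsequence $+,-$, this remains true after multiplication by a log-concave series. The same holds for $+,-,+$ and a $\mathrm{PF}_3$ multiplier.
\item[(F3)] Replacing a factor $F$ of the product in \eqref{eq:def} by $\widehat F\preceq F$ does not lower the throughput. It raises it if also $\widehat F_{N-1}/\widehat F_N>F_{N-1}/F_N$.
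\end{enumerate}
Fact (F2) is the variation diminishing theorem. For (F3), expand $\widehat G_{N-1}G_N-\widehat G_NG_{N-1}$ by Cauchy--Binet: every term is nonnegative, and one of them is $\widehat F_{N-1}F_N-\widehat F_NF_{N-1}$.

\begin{lemma}[Total positivity]\label{lem:pf3}
For every integer $c\ge1$, the polynomial $p_c(t)=(1-t/c)f_c(t)=\sum_{k<c}(1-k/c)t^k/k!$ is $\mathrm{PF}_3$.
\end{lemma}
The proof is in Appendix~\ref{app:pf3}. Geometric and exponential series are $\mathrm{PF}_3$, so the product in \eqref{eq:def} is too. We normalize $p_c$ by its top coefficient:
\begin{equation}\label{eq:P}
 f_c(\xi t)=\frac{(\xi t)^{c-1}}{c!}\,\frac{P_{c,\xi}(t)}{1-\xi t/c},\qquad
 P_{c,\xi}(t)=\sum_{j=1}^cj\,t^{1-j}\prod_{i=1}^{j-1}\frac{c-i}{\xi}.
\end{equation}
For this section fix integers $a>b\ge1$ and reals $x>y>0$ and $0<\lambda\le a/x$. Put
\[
 P=P_{a,x},\qquad Q=P_{b,y},\qquad \rho=\frac{x(b-1)}{y(a-1)},\qquad \nabla H=(1-t/\lambda)H.
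\]
We say that $H$ \emph{rises up to $m$} if $(\nabla H)_j\ge0$ for all $j\le m$. If $K$ is log-concave with infinite support and rises up to $m$, then so does every $H\succeq K$.

\begin{prop}[Increment comparison]\label{prop:compare}
Let $E$ be a $\mathrm{PF}_3$ power series with positive coefficients and $E(\lambda)<\infty$, and let $n\ge1-b$. Put
\[
 h_k=(\nabla PE)_{n-k},\qquad \tilde h_k=(\nabla QE)_{n-k}.
\]
Assume $h_k>0$ for $0\le k<n+a$, and let $q$ be the maximum of $\tilde h_k/h_k$ over this range.
\begin{enumerate}
\item[(i)] If $\rho\le1$ or $q\le1$, then $\tilde h_k/h_k$ is nonincreasing on this range, $\tilde h_0=qh_0>0$, and $(\tilde h_k)_{k\ge0}$ is log-concave.
\item[(ii)] Suppose $E_0=(1-yt/b)E$ is log-concave with positive coefficients and $QE_0$ rises up to $n+1$. If $q>1$, then $\tilde h_0\ge h_0$.
\end{enumerate}
\end{prop}

\noindent\textbf{Note.} For $\rho\le1$ we have $Q\succeq P$, and log-concavity alone gives $QE\succeq PE$. The increments change sign, so comparing them takes one more order of total positivity.

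\subsection{The sign-change proof}
Call $\kappa>0$ \emph{admissible} if $\kappa\le1$ or $\rho\le1$. Appendix~\ref{app:signs} proves the following by computing with the coefficients in \eqref{eq:P}.

\begin{lemma}[Sign patterns]\label{lem:signs}
If $\kappa$ is admissible, then $Q-\kappa P$ contains no signs $+,-$, and $\nabla(Q-\kappa P)$ contains no signs $+,-,+$. If $\rho>1$, the coefficientwise positive part $L^+$ of $Q-P$ satisfies $L^+/(1-yt/b)\succeq t^{-1}Q$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Write $H=PE$ and $\tilde H=QE$, and let $\theta_m=(\nabla\tilde H)_m/(\nabla H)_m$ for $1-a\le m\le n$.

\smallskip\noindent\emph{Step 1.} For admissible $\kappa$ and $l<m\le n$,
\begin{equation}\label{eq:step1}
 \theta_l>\kappa>\theta_m\quad\Longrightarrow\quad \tilde H_m\ge\kappa H_m.
\end{equation}
Indeed, let $D=\tilde H-\kappa H$. Then $\nabla D$ is positive at $l$ and negative at $m$, so Lemma~\ref{lem:signs} and (F2) make it nonpositive beyond $m$. Hence $\lambda^jD_j$ is nonincreasing for $j\ge m$. Its limit is $0$, so $D_m\ge0$.

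\smallskip\noindent\emph{Step 2.} We prove (i). If $q\le1$, then $\tilde H_m\le H_m$ for $m\le n$. So under either hypothesis, any $\kappa$ strictly between two values of $\tilde H_m/H_m$ with $m\le n$ is admissible. By Lemma~\ref{lem:signs} and (F2), this ratio is nondecreasing for $m\le n$, and therefore $\theta_m\ge\tilde H_m/H_m$. A decrease $\theta_l>\kappa>\theta_m$ would have $\kappa$ admissible and would contradict \eqref{eq:step1}. Thus $\theta_m$ is nondecreasing, and it is positive for $1-b\le m\le n$.

For $r>0$, the polynomial $(t-r)(1-t/\lambda)$ has signs $-,+,-$. Since $\tilde H$ is $\mathrm{PF}_3$, the series $(t-r)\nabla\tilde H$ contains no $+,-,+$. It is positive at the first $m>n$ with $(\nabla\tilde H)_m\le0$, and this $m$ exists because $\tilde H(\lambda)<\infty$. So it contains no $+,-$ up to $n$. As $r$ is arbitrary, $(\tilde h_k)_{k\ge0}$ is log-concave.

\smallskip\noindent\emph{Step 3.} For (ii) we may assume $\rho>1$, by (i). Write $Q-P=L^+-L^-$ and $H^\pm=L^\pm E$. By Lemma~\ref{lem:signs}, $H^+\succeq H^-$ and $H^+\succeq t^{-1}QE_0$. In particular, $H^+$ rises up to $n$. If $\theta_n<1$, then \eqref{eq:step1} gives $H^+_n\ge H^-_n>0$, and so
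\[
 (\nabla H^-)_n\le\frac{H_n^-}{H_n^+}(\nabla H^+)_n\le(\nabla H^+)_n.
\]
This says $\theta_n\ge1$, a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}: parked work and fractional servers}\label{sec:proof}
We work in the setting of Theorem~\ref{thm:transfer}. Put $B=b+1$, and let $x$ and $Y$ be the workloads of the stations with $a$ and $B$ servers. If $Y=0$, (F3) proves the theorem, so assume $Y>0$.

\begin{lemma}\label{lem:load}
If $x/a<Y/B$, shifting work to the first station until $x/a=Y/B$ does not lower the throughput.
\end{lemma}
This lemma is proved in Appendix~\ref{app:load}. Using it and rescaling all workloads, we may assume
\[
 Y=B,\qquad u:=x/a\ge1.
\]
Let $\lambda$ be the current throughput and let $R$ be the product of the factors of the other stations. The mean number of busy servers at station $i$ is $\lambda x_i$, and each station is sometimes empty. Hence $\lambda u<1$ and $R(\lambda)<\infty$. Define the linear functional
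\[
 \Lambda(F)=(\nabla RF)_N.
\]
It vanishes at $F=f_a(xt)f_B(Bt)$, and a replacement for this factor raises the throughput exactly when its value under $\Lambda$ is negative.

\subsection{Parked work}
For $0\le\delta<B$ put
\begin{gather*}
 y=B-\delta,\qquad v=\frac yb,\qquad w=\frac{x+\delta}{a+1},\\
 F^0_\delta=e^{\delta t}f_a(xt)f_b(yt),\qquad F^1_\delta=f_{a+1}((x+\delta)t)f_b(yt).
\end{gather*}
Our goal is to find $\delta$ with $\Lambda(F^1_\delta)<0$. The next lemma, proved in Appendix~\ref{app:kernel}, describes both steps of the transfer.

\begin{lemma}[Kernel formulas]\label{lem:kernel}
For an integer $c\ge1$ and $\xi>0$,
\begin{equation}\label{eq:kernel}
 e^{\delta t}f_c(\xi t)-f_{c+1}((\xi+\delta)t)
 =\frac{(\xi t)^{c+1}}{c\,(c+1)!}\,
 \frac{1-\sum_{k\ge1}e_k(c,\xi)t^k}{\bigl(1-\frac{\xi}{c}t\bigr)\bigl(1-\frac{\xi+\delta}{c+1}t\bigr)},
\end{equation}
where
\begin{equation}\label{eq:ek}
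 e_k(c,\xi)=\int_0^\delta\frac{(\delta-z)^k}{k!}\,\frac{\xi+kz}{\xi+z}\,\frac c\xi\Bigl(1+\frac z\xi\Bigr)^c\dd z.
\end{equation}
Moreover, with $\omega(s)=(1-s/B)^{b-1}$,
\begin{equation}\label{eq:kernel2}
 e^{\delta t}f_b(yt)-f_B(Bt)=\frac{B^bt^B}{B!\,(1-t)}
 \left[\int_0^\delta(1-s)\omega(s)e^{st}\dd s-\frac{v(\delta-1)\omega(\delta)e^{\delta t}}{1-vt}\right].
\end{equation}
\end{lemma}

We use the notation of Section~\ref{sec:compare} with
\[
 E_0=\frac{R}{(1-ut)(1-t)},\qquad E=\frac{E_0}{1-vt},\qquad n=N-a-b.
\]
By \eqref{eq:P} and the choice of $\lambda$, the log-concave series $PP_{B,B}E_0$ rises up to $n+1$. Since $1\succeq P_{B,B}$, so does $PE_0$. Dividing by $1-vt$ shows that $h_k>0$ for $0\le k<n+a$, a range that includes $k=1$. So Proposition~\ref{prop:compare} is available whenever $y<x$ and $v\le u$.

Formula \eqref{eq:kernel} gives
\begin{align}
 \Lambda(F^0_\delta)&=C_0\Bigl(h_0-\sum_{k\ge1}e_k(b,y)h_k\Bigr),&
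 C_0&=\frac{x^{a-1}y^{b+1}}{a!\,b\,(b+1)!},\label{eq:remove}\\
 \Lambda(F^0_\delta)-\Lambda(F^1_\delta)&=C_1\Bigl(g_0-\sum_{k\ge1}e_k(a,x)g_k\Bigr),&
 C_1&=\frac{x^{a+1}y^{b-1}}{a\,(a+1)!\,b!},\label{eq:add}
\end{align}
where $g_k=\tilde h_k+(w-1)\sum_{j\ge1}w^{j-1}\tilde h_{k+j}$. Next put
\[
 A(s)=\sum_{k\ge0}h_k\frac{s^k}{k!},\qquad
 \varphi(s)=A(s)-vA'(s)=\sum_{k\ge0}(\nabla PE_0)_{n-k}\frac{s^k}{k!}.
\]
Both are positive for $s>0$. By \eqref{eq:kernel2}, $\Lambda(F^0_\delta)$ is a positive multiple of
\begin{equation}\label{eq:neutral}
 \int_0^\delta(1-s)\omega(s)\varphi(s)\dd s-v(\delta-1)\omega(\delta)A(\delta).
\end{equation}
So $\Lambda(F^0_\delta)>0$ for $\delta\le1$. Its limit as $\delta\uparrow B$ is negative by (F3), because $N>B$. Let $\delta^*\in(1,B)$ be its first zero. This is the break-even amount of parked work.

\subsection{Termwise comparison}
\begin{lemma}[Kernel comparison]\label{lem:termwise}
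Suppose that $\delta\ge11/10$ or $\rho\ge1$. Then $e_k(a,x)\le e_k(b,y)$ for all $k\ge1$, with strict inequality for $k=1$ if $\delta>0$.
\end{lemma}
The proof is in Appendix~\ref{app:termwise}. Suppose now that $\delta\le\delta^*$, that $w\ge1$, and that Proposition~\ref{prop:compare}(i) and Lemma~\ref{lem:termwise} both apply. Log-concavity gives $\tilde h_{k+j}\tilde h_0\le\tilde h_k\tilde h_j$, so
\[
 g_0\ge\tilde h_0=qh_0,\qquad \frac{g_k}{g_0}\le\frac{\tilde h_k}{\tilde h_0}\le\frac{h_k}{h_0}.
\]
Since $\Lambda(F^0_\delta)\ge0$, equations \eqref{eq:remove} and \eqref{eq:add} yield
\begin{equation}\label{eq:key}
 \Lambda(F^1_\delta)\le\Bigl(1-\frac{C_1}{C_0}\,q\Bigr)\Lambda(F^0_\delta),\qquad\text{strictly if }\delta>0.
\end{equation}

\subsection{A fractional server}
Near $\delta=1$ the termwise comparison can fail at $k=1$. There we use the following estimate, proved in Appendix~\ref{app:small}.

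\begin{lemma}[Small transfers]\label{lem:small}
If $\delta=\delta^*\le11/10$, then $\int_0^\delta e^{-s}A(s)\dd s<A(0)$.
\end{lemma}

Definition \eqref{eq:def} makes sense for $c=a+\alpha$ with $0\le\alpha\le1$, and then
$f_c(X)=\sum_{k<a}X^k/k!+cX^a/(a!\,(c-X))$. Differentiation gives
\begin{equation}\label{eq:frac}
 (\partial_X-1)f_c=\frac{X^a\bigl(c(1-\alpha)+\alpha X\bigr)}{a!\,(c-X)^2},\qquad
 \partial_cf_c=-\frac{X^{a+1}}{a!\,(c-X)^2}.
\end{equation}

\begin{prop}\label{prop:frac}
If $\delta=\delta^*\le11/10$ and $\rho\le1$, then $\Lambda(F^1_\delta)<0$.
\end{prop}

\begin{proof}
For $0\le z\le\delta$ write $s=\delta-z$ and $r(z)=A'(s)/A(s)$. Define $\alpha(z)$ by
\[
 \alpha'=\frac{1-\alpha}{u}+\alpha\min\Bigl(\frac1u,\,r\Bigr),\qquad\alpha(0)=0.
\]
Then $0\le\alpha\le z/u$. As long as $\alpha\le1$, it lies below the solution of $\beta'=1-\beta+\beta r$, $\beta(0)=0$. Solving this equation gives $\beta(\delta)=A(0)^{-1}\int_0^\delta e^{-s}A(s)\dd s<1$. Since $\beta$ cannot fall below $1$ after reaching it, $\alpha<1$ throughout.

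Put $c=a+\alpha(z)$ and $u_z=(x+z)/c\ge u$, and let
\[
 K_z=e^{st}f_c((x+z)t)f_b(yt),\qquad W_z=\frac{t^{a+1}e^{st}f_b(yt)}{(1-u_zt)^2}.
\]
By \eqref{eq:frac}, $\frac{\mathrm d}{\mathrm dz}\Lambda(K_z)$ is a positive multiple of
\begin{equation}\label{eq:drift}
 \Bigl(\frac{1-\alpha}{u_z}-\alpha'\Bigr)\Lambda(W_z)+\alpha\Lambda(tW_z).
\end{equation}
We bound $\Lambda(tW_z)/\Lambda(W_z)$ in two ways.

First, $RW_z$ is a positive multiple of $t^{a+b}QEe^{st}\cdot(1-ut)(1-t)/(1-u_zt)^2$, and the last factor has nonnegative coefficients. Let $\tilde A(s)=\sum_{k\ge0}\tilde h_ks^k/k!$. By Proposition~\ref{prop:compare}(i), the derivatives $\tilde A^{(k)}(s)$ are log-concave in $k$, and $\tilde A/A$ is nonincreasing. Hence $\Lambda(W_z)>0$ and
\[
 \Lambda(tW_z)/\Lambda(W_z)\le\tilde A'(s)/\tilde A(s)\le r(z).
\]

Second, $t^{a+1}/(1-u_zt)$ is proportional to a tail of $f_c((x+z)t)$, so $(1-u_zt)W_z\succeq K_z$. If $\Lambda(K_z)\ge0$, it follows that $\Lambda((1-u_zt)W_z)\ge0$, so the ratio is also at most $1/u$.

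Thus \eqref{eq:drift} is nonpositive whenever $\Lambda(K_z)\ge0$. Since $\Lambda(K_0)=0$, we get $\Lambda(K_\delta)\le0$. Raising $a+\alpha(\delta)$ to $a+1$ strictly increases the throughput, by (F3).
\end{proof}

\subsection{Choosing the transfer}
\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The quantities $\rho$ and $q$ are continuous in $\delta$, and $\rho$ is nondecreasing. At $\delta^*>1$ we have $v<1<w$. If $\rho(\delta^*)\le1$, take $\delta=\delta^*$ and apply \eqref{eq:key} when $\delta^*\ge11/10$, and Proposition~\ref{prop:frac} otherwise.

Now let $\rho(\delta^*)>1$, so that $b\ge2$. Let $[\delta_0,\delta^*]$ be the part of $[0,\delta^*]$ where $\rho\ge1$. On this interval Lemma~\ref{lem:termwise} applies and $x/y\ge(a-1)/(b-1)$. Hence $y<x$, $v<u$, and
\[
 \frac{C_1}{C_0}=\frac{x^2\,b(b+1)}{y^2\,a(a+1)}>1,
\]
because $(m-1)^2/(m(m+1))$ increases with $m\ge1$. Also $w\ge1$: this is clear for $\delta\ge1$, and for $\delta\le1$ we have $y\ge b$ and so $x\ge y+a-b$.

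Inequality \eqref{eq:key} now gives $\Lambda(F^1_\delta)<0$ in each of these cases:
\begin{itemize}
\item $\delta=\delta^*$ and $q(\delta^*)\le1$;
\item $\delta\in[\delta_0,\delta^*]$ and $q(\delta)=1$;
\item $\delta=\delta_0$, $\rho(\delta_0)=1$ and $q(\delta_0)>1$.
\end{itemize}
By continuity, the only remaining case is $\delta_0=0$ with $q(0)>1$. Take $\delta=0$. Then $Q=P_{b,B}\succeq P_{B,B}\succeq PP_{B,B}$, so $QE_0$ rises up to $n+1$ and $\tilde h_k\ge0$ for $k\ge0$. Proposition~\ref{prop:compare}(ii) gives $g_0\ge\tilde h_0\ge h_0$. All $e_k$ vanish, so $\Lambda(F^1_0)=C_0h_0-C_1g_0<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Up to a permutation, $\mathbf c'$ is reached from $\mathbf c$ by finitely many transfers $(a,b+1)\to(a+1,b)$ with $a>b\ge1$ \citep[\S5.D]{MOA}. No transfer lowers $\thr_N^*$. This is trivial if the pair carries no work at the optimum, and otherwise follows from Theorem~\ref{thm:transfer} when $N>a$. When $N\le a$, give all the work of the pair to the larger station, where nobody waits, and use (F3).

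If $N>\max_ic_i$, the first transfer is a strict improvement, provided that optimal workloads for $\mathbf c$ are positive. Suppose instead that $x_i=0<x_j$ at an optimum, and put $\lambda=\thr_N^*(\mathbf c)$. By \eqref{eq:frac} with $\alpha=0$, the derivative $(\partial_{x_j}-\partial_{x_i})(\nabla G)_N$ is a positive multiple of
\[
 \Bigl(\frac{\nabla H}{1-x_jt/c_j}\Bigr)_N,\qquad
 H=\frac{t^{c_j+1}}{1-x_jt/c_j}\prod_{l\ne j}f_{c_l}(x_lt).
\]
This is positive, since $H\succeq G$ rises up to $N\ge c_j+1$. Moving a little work from $j$ to $i$ would then make $(\nabla G)_N$ negative, contradicting optimality.
\end{proof}

\section{Minor extension to open networks}\label{sec:open}
\citet{GG} studied parallel $M/M/c$ facilities sharing one Poisson stream, and found numerically that congestion falls as the server vector increases in majorization. This follows from Theorem~\ref{thm:transfer}. Let $L(c,x)=xf_c'(x)/f_c(x)$ be the mean population of an $M/M/c$ queue with offered load $x<c$, and let $L(c,x)=\infty$ for $x\ge c$.

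\begin{corr}[Open networks]
For every total load $\ell>0$, the minimum of $\sum_iL(c_i,x_i)$ over $\mathbf x\ge0$ with $\sum_ix_i=\ell$ is Schur-concave in the positive integer vector $\mathbf c$.
\end{corr}

\begin{proof}
It suffices to treat one transfer in a stable pair with positive total load. Let $F$ be the series of the pair. Close the network with an infinite-server station of workload $N$. With $N$ customers, the population of the pair has weights $F_k\prod_{0\le i<k}(1-i/N)^+$, and the throughput is $1-S_N/N$, where $S_N$ is its mean. The product is nonincreasing in $k$, so $S_N$ is at most the open mean $S=F'(1)/F(1)$.

For each $N>a$, Theorem~\ref{thm:transfer} gives workloads for the new pair with mean population at most $S$. Pass to a subsequence along which they converge, with limiting series $\widehat F$. Conditioning the population to be at most $m$ cannot raise its mean, so $\sum_{k\le m}k\widehat F_k\le S\sum_{k\le m}\widehat F_k$ for every $m$. Letting $m\to\infty$ shows that the limiting pair is stable and has mean at most $S$.
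\end{proof}

\section*{AI usage}
This paper was written by an AI model, and its proofs have not been machine-checked. The only numerical inputs are the values of $e^{-1.1}$ and $e^{-2.2}$ in Appendices~\ref{app:termwise} and~\ref{app:small}.

\appendix
\section{Deferred proofs}

\subsection{Total positivity}\label{app:pf3}
\begin{proof}[Proof of Lemma~\ref{lem:pf3}]
Let $s_k=(c-k)/k!$ for $0\le k<c$, and $s_k=0$ otherwise. With $j=c-k$ and $m=j^2+k$,
\[
 D_k:=s_k^2-s_{k-1}s_{k+1}=\frac{m}{k!\,(k+1)!}>0\qquad(0\le k<c).
\]
So $(s_k)$ is log-concave. So is $(D_k)$, because for $1\le k\le c-2$ the inequality $D_k^2\ge D_{k-1}D_{k+1}$ reads $m^2(1+2/k)\ge m^2+2m-4j(j-1)$, and $m\ge k$.

Consider three consecutive columns of the Toeplitz matrix of $(s_k)$. Up to positive factors, their nonzero rows are $(1,0,0)$, then $(\xi_k,1,\zeta_k)$ for $0\le k<c$, then $(0,0,1)$, where $\xi_k=s_{k+1}/s_k$ decreases and $\zeta_k=s_{k-1}/s_k$ increases. The slopes
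\[
 \frac{\zeta_{k+1}-\zeta_k}{\xi_k-\xi_{k+1}}=\frac{D_k}{D_{k+1}}
\]
are nondecreasing, so any three middle rows have nonnegative determinant. A minor using the first or last row reduces to one of order two. Hence all minors of order at most three with consecutive columns are nonnegative.

Now take finitely many consecutive columns with all their nonzero rows, and multiply on the left by the strictly totally positive matrix $(\varepsilon^{(i-l)^2})_{i,l}$, where $0<\varepsilon<1$. The columns are independent, so by Cauchy--Binet the minors just considered become positive. Fekete's criterion \citep[Chapter~2, \S3]{Karlin} says that all minors of order at most three are then positive. Let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Sign patterns}\label{app:signs}
\begin{proof}[Proof of Lemma~\ref{lem:signs}]
For $1\le j\le a$, let $\pi_j$ and $\pi_j\phi_j$ be the coefficients of $t^{1-j}$ in $P$ and $Q$. Then
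\[
 \phi_j=\prod_{i=1}^{j-1}\rho_i,\qquad \rho_i=\frac{x(b-i)^+}{y(a-i)},\qquad\rho_1=\rho.
\]
Both $\pi$ and $\phi$ are log-concave, and $\phi_1=1$. With $j^*=(bx-ay)/(x-y)$,
\begin{equation}\label{eq:jstar}
 1-\rho_j=\frac{(x-y)(j-j^*)}{y(a-j)}\qquad(1\le j\le b).
\end{equation}
For admissible $\kappa$, the sequence $d_j=\lambda^{-j}\pi_j(\phi_j-\kappa)$ is nonnegative on an initial range of $j$, possibly empty, and negative afterwards. This is the first claim. The second follows if the positive and negative parts of $d$ are each unimodal. Subtracting a nonnegative constant from a log-concave sequence leaves it log-concave where it is positive, which settles the positive part. For the negative part there are two cases.

Suppose $\rho>1$, so that $\kappa\le1$. The sequence $\phi_j/(a-j)$, $j\le b$, has nonincreasing consecutive ratios $x(b-j)/(y(a-1-j))$. By \eqref{eq:jstar}, the differences $\phi_j-\phi_{j+1}$ for $j>j^*$ are log-concave. So are their partial sums $\max\phi-\phi_j$, and hence so is $\kappa-\phi_j$ where it is positive.

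Suppose $\rho\le1$, so that $j^*\le1$ and $\phi$ is nonincreasing. Let $\mu_j=\pi_{j+1}/\pi_j=(j+1)(a-j)/(jx)$. In the negative range, $|d_{j+1}|<|d_j|$ holds exactly when
\[
 \mu_j<\lambda\quad\text{and}\quad\kappa>\phi_j\Bigl(1+\frac{\mu_j(1-\rho_j)}{\lambda-\mu_j}\Bigr).
\]
For $j\le b$ the fraction equals
\[
 \frac{x-y}{y}\Bigl(1-\frac{\nu_j}{j-j^*}\Bigr)^{-1},\qquad \nu_j=a-j^*-\frac{\lambda xj}{j+1}.
\]
Here $\nu_j$ is decreasing, and it is nonnegative because $\lambda x\le a$ and $j+1\le a$. So the fraction is nonincreasing where $\mu_j<\lambda$. For $j>b$ we have $\phi_j=0$. Thus both conditions persist once they hold, and the negative part is unimodal.

For the last claim, $1-1/\phi_j$ is concave on $1\le j\le b$ and vanishes at $j=1$. Hence $L^+\succeq L^*:=\sum_j(j-1)\pi_j\phi_jt^{1-j}$. Put $v=y/b$ and $\beta_j=\prod_{i=1}^{j-1}(1-i/b)$. Then $\pi_j\phi_j=j\beta_jv^{1-j}$ and $j\beta_j=b(\beta_j-\beta_{j+1})$. By summation by parts, the coefficient of $t^{1-j}$ in $L^*/(1-vt)$ is
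\[
 bv^{1-j}\Bigl((j-1)\beta_j+\sum_{m\ge1}\beta_{j+m}\Bigr).
\]
In $t^{-1}Q$ it is $(j-1)\beta_{j-1}v^{2-j}$. As $\beta$ is log-concave, the quotient is nonincreasing for $2\le j\le b+1$. Therefore $L^+/(1-vt)\succeq L^*/(1-vt)\succeq t^{-1}Q$.
\end{proof}

\subsection{Equalizing the work per server}\label{app:load}
\begin{proof}[Proof of Lemma~\ref{lem:load}]
By (F3) it suffices to treat the pair in isolation, for every population. Write its queue lengths as $a+z_1$ and $B+z_2$, so that $z_1+z_2$ is fixed. Its throughput is $\E g/(x+Y)$, where $g=a+B+\min(z_1,0)+\min(z_2,0)$ counts busy servers. The derivative of $\E g$ with respect to $\log(x/Y)$ is $\frac12\operatorname{Cov}(z_1-z_2,g)$.

The stationary weights have the form $m_1(z_1)m_2(z_2)$. While $x/a\le Y/B$, the ratio $m_2/m_1$ is nondecreasing, because
\[
 \frac{Y(a+\min(z,0))}{x(B+\min(z,0))}\ge1\qquad(z>-B).
\]
So, given $|z_1-z_2|=d$, the odds of $z_1>z_2$ are at most one and nonincreasing in $d$. Both $\E[z_1-z_2\mid d]$ and $g$ are therefore nonincreasing functions of $d$, and the covariance is nonnegative.
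\end{proof}

\subsection{The kernel formulas}\label{app:kernel}
\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The left side of \eqref{eq:kernel} begins with $(\xi t)^{c+1}/(c\,(c+1)!)$. Multiplied by the two linear factors, it becomes
\[
 \Bigl(1-\frac{\xi+\delta}{c+1}t\Bigr)e^{\delta t}p_c(\xi t)-\Bigl(1-\frac\xi ct\Bigr)p_{c+1}((\xi+\delta)t).
\]
The second term has degree $c+1$. For $m=c+1+k$ with $k\ge1$, the coefficient of $t^m$ in the first is
\[
 -\sum_{i=0}^c\frac{i+k(c-i)}{c(c+1)}\,\frac{\xi^i\delta^{m-i}}{i!\,(m-i)!}
 =-\frac1{(c+1)!}\int_0^\delta\frac{(\delta-z)^k}{k!}(\xi+kz)(\xi+z)^{c-1}\dd z,
\]
by the beta integral and the binomial theorem. This proves \eqref{eq:kernel}.

For \eqref{eq:kernel2}, let $T(X)=\sum_{k<b}X^k/k!$. Then $f_b(yt)=T(yt)+(yt)^b/(b!\,(1-vt))$ and $f_B(Bt)=T(Bt)+(Bt)^b/(b!\,(1-t))$. Integrating the $s$-derivative of $e^{st}T((B-s)t)$ shows that the left side of \eqref{eq:kernel2} is
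\[
 \frac{(Bt)^b}{b!}\left[\frac bB\int_0^\delta\omega(s)e^{st}\dd s+\frac{(y/B)^be^{\delta t}}{1-vt}-\frac1{1-t}\right].
\]
Multiply by $1-t$ and substitute
\[
 \frac{1-t}{1-vt}=1-\frac{(\delta-1)t}{b(1-vt)},\qquad
 \Bigl(\frac yB\Bigr)^be^{\delta t}-1=\frac1B\int_0^\delta\bigl((B-s)t-b\bigr)\omega(s)e^{st}\dd s.\qedhere
\]
\end{proof}

\subsection{Comparing the kernels}\label{app:termwise}
\begin{proof}[Proof of Lemma~\ref{lem:termwise}]
Put $\Delta(z)=\frac by(1+z/y)^b-\frac ax(1+z/x)^a$. Since $y\le x$,
\begin{equation}\label{eq:Delta}
 e_k(b,y)-e_k(a,x)\ge\int_0^\delta\frac{(\delta-z)^k}{k!}\,\frac{x+kz}{x+z}\,\Delta(z)\dd z,
\end{equation}
with equality for $k=1$.

First let $\rho\ge1$ and $\delta<11/10$. Then $a/x<b/y$, and $\xi=z(b-1)/y\le2$. For $0\le\xi\le2$ the function $(1+\xi/m)^{m+1}$ is nonincreasing in $m>0$, as one sees by differentiating and using $\log(1+\tau)\le\tau(1+\tau/2)/(1+\tau)$. Hence
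\[
 (1+z/x)^a\le\Bigl(1+\frac\xi{a-1}\Bigr)^a\le\Bigl(1+\frac\xi{b-1}\Bigr)^b=(1+z/y)^b,
\]
and $\Delta>0$ on $[0,\delta]$.

Now let $\delta\ge11/10$. Then $\Delta(0)>0$. The logarithmic derivative of the ratio of the two terms of $\Delta$ has the sign of $b(x+z)-a(y+z)$, which decreases in $z$. So $\Delta$ changes sign at most once. Also $(\delta-z)^{k-1}(x+kz)/(x+z)$ is nonincreasing, because $\delta\le x$. By \eqref{eq:Delta} it suffices to treat $k=1$, where
\[
 e_1(b,y)=\frac{B-1}{B+1}\bigl[(1-\delta/B)^{-B}-1-\delta\bigr],\qquad e_1(a,x)<e^\delta-1-\delta.
\]
With $\gamma=2\int_0^\delta se^{-s}\dd s$, it is enough to show that $e^{-\delta}(1-\delta/B)^{-B}\ge1+\gamma/(B-1)$. Expanding both logarithms in powers of $1/B$ reduces this to
\[
 \frac{m}{m+1}\delta^{m+1}\ge1-(1-\gamma)^m=\gamma\sum_{i=0}^{m-1}(1-\gamma)^i\qquad(m\ge1).
\]
At $\delta=1.1$ we have $\gamma=0.6019\ldots<\delta^2/2$. Since $\gamma$ increases and $\gamma/\delta^2$ decreases with $\delta$, we always have $0.6<\gamma<2$ and $\gamma<\delta^2/2$. It remains to check that $\frac{2m}{m+1}(1.1)^{m-1}\ge\sum_{i=0}^{m-1}(0.4)^i$. For $m=1$ this is an equality, for $m=2$ it reads $22/15\ge7/5$, and for $m\ge3$ the left side exceeds $5/3$.
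\end{proof}

\subsection{Small transfers}\label{app:small}
\begin{proof}[Proof of Lemma~\ref{lem:small}]
\emph{Step 1.} We show that $\varphi'\le2\varphi$. Let $U=\nabla PE_0$, whose coefficients are nonnegative up to $n+1$, and let $V=(1-ut)(1-t)U=\nabla PR$. It suffices to prove $U_{m-1}\le2U_m$ for $m\le n$. If $V_{m+1}\le0$, then $uU_{m-1}\le(1+u)U_m-U_{m+1}\le2uU_m$. If $V_{m+1}>0$, the log-concave series $PR$ rises up to $m+1$. Then $(1-t)U=V/(1-ut)$ is nonnegative at $m$, so $U_{m-1}\le U_m$.

\smallskip\noindent\emph{Step 2.} Put
\[
 \eta=\frac{\delta-1}{y}=\frac1v-1,\qquad \hat A(s)=e^{-s/v}A(s),\qquad \psi=-\hat A'=\frac{e^{-s/v}}{v}\varphi\ge0.
\]
Since $\hat A$ is nonincreasing, Chebyshev's integral inequality gives
\[
 \int_0^\delta e^{-s}A\dd s\le\frac{e^{\eta\delta}-1}{\eta\delta}\int_0^\delta\hat A\dd s\le\frac1{1-\eta\delta/2}\int_0^\delta\hat A\dd s.
\]
So we need only show that $I:=(1-\eta\delta/2)\hat A(0)-\int_0^\delta\hat A\dd s$ is positive. Write
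\[
 z=\delta-s,\qquad d=(\delta-1)\Bigl(1+\frac\delta{2y}\Bigr),\qquad\Theta(z)=e^{z/v}(1+z/y)^{1-b}.
\]
The vanishing of \eqref{eq:neutral} says that $(\delta-1)\hat A(\delta)=\int_0^\delta(1-s)\psi/\Theta\dd s$. Integration by parts then gives
\begin{equation}\label{eq:I}
 I=\int_0^\delta(z-d)\psi\dd s-d\hat A(\delta)
 =\int_0^\delta\frac{\psi}{\Theta}\Bigl[(z-d)(\Theta-1)-\frac{\delta z}{2y}\Bigr]\dd s.
\end{equation}

\smallskip\noindent\emph{Step 3.} We have $y\Theta'=(1+z/v)e^{z/v}(1+z/y)^{-b}$. Since $v\le1$, the ratio $y\Theta'/(1+z)$ is nondecreasing and starts at $1$. Hence $\chi(z)=2y(\Theta-1)/(z(2+z))$ is nondecreasing and at least $1$. The bracket in \eqref{eq:I} is therefore at least
\[
 \frac z{2y}\bigl[\chi(d)(2+z)(z-d)-\delta\bigr],
\]
and the expression in square brackets increases with $z$. The weight $\psi/\Theta$ is proportional to $\omega(s)\varphi(s)$, which by Step~1 equals $e^{-2z}$ times a nondecreasing function of $z$. By Chebyshev's inequality again, it suffices to prove
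\[
 \E\bigl[(2+Z)(Z-d)\bigr]>\delta,
\]
where $Z$ has density proportional to $ze^{-2z}$ on $[0,\delta]$.

The variable $Z/\delta$ decreases stochastically with $\delta$. At $\delta=1.1$, the integrals of $z^ke^{-2z}$ over $[0,\delta]$ for $k=1,2,3$ are $0.16135\ldots$, $0.09432\ldots$ and $0.06774\ldots$. So $\E Z\ge0.53\,\delta$ and $\E Z^2\ge0.34\,\delta^2$ for all $\delta\le1.1$. Also $y\ge0.9$, so $d\le\frac{29}{18}(\delta-1)\le0.15\,\delta$. Since $\delta>1$,
\[
 \E\bigl[(2+Z)(Z-d)\bigr]\ge0.34\,\delta^2+0.53\,\delta(2-0.15\,\delta)-0.3\,\delta=\delta(0.76+0.2605\,\delta)>\delta.\qedhere
\]
\end{proof}

\end{document}
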